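\documentclass[aps,12pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cP}{{\cal P}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{The Lorentz Gas is the Worst Case: Optimal Error Bounds for the
Transport Coefficients of Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Transport coefficients of dilute gas mixtures are in general known only
through approximations. We determine how large the error can be. The
mixture may contain any number of species, with arbitrary masses,
densities and angular scattering laws, colliding as hard spheres or
through another hard power-law kernel. It is proven that, at every order
$N$, the relative error of the Sonine approximations to the diffusion
matrix and to the thermal conductivity is largest in the Lorentz gas. The
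optimal constants are explicit. For hard spheres the worst errors behave
as $9/(32N^2)$ and $9/(16N^2)$. The viscosity obeys the same bound as
diffusion, and its optimal first-order constant for hard spheres is
$256/(75\pi)$. As a consequence, the exact viscosity of any hard-sphere
mixture lies between $3/5$ and $256/(75\pi)$ times the value proposed by
Kumi\v{c}\'{a}k and de Hemptinne. Neither factor can be improved.
\end{abstract}

\maketitle

\section{Introduction}
A microscopic theory of irreversible processes is tested by the transport
coefficients it predicts. Between the collision law and the predicted
number there usually lies an approximation. Unless its error is known, a
disagreement with experiment cannot be attributed to the collision law,
and an agreement may be accidental.

Mixtures are the difficult case. Their mass ratios, concentrations and
cross-sections can all become extreme, so that experience with one mixture
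guarantees nothing for the next. Kumi\v{c}\'{a}k and de
Hemptinne~\cite{KH} obtained simple expressions for the viscosity and the
thermal conductivity of hard-sphere mixtures from effective collision
times. They compared them with noble gas data, using one adjustable
parameter for each coefficient. Their argument gives no error estimate.
The standard method, expansion in Sonine polynomials~\cite{CC}, needs no
adjustment, but by itself it gives lower bounds only.

It will be proven here that the error of this expansion is governed by a
single limiting system, the Lorentz gas of light particles moving among
fixed scatterers. For diffusion and for thermal conduction, no mixture
with the same hard power law has a larger relative error, at any order.
Each Sonine approximation thereby becomes a two-sided estimate with the
best possible universal constant.

Earlier work is reviewed first. The problem is then stated and reduced to
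an inequality in one variable, which contains neither masses nor
densities. After this inequality has been established, it is applied to
the transport coefficients and to the viscosity formula of~\cite{KH}.

\section{Approximations and bounds}
The Sonine expansion goes back to Burnett~\cite{Burnett}, who also studied
its convergence. Successive approximations increase towards the exact
value, as follows from the variational principle associated with
Kohler~\cite{Kohler}. The multicomponent theory is set out
in~\cite{CC,Gio}.

Knowledge of the error comes mainly from examples. Pekeris and
Alterman~\cite{PA} treated the pure hard-sphere gas. Mason~\cite{Mason}
and L\'opez de Haro and Cohen~\cite{LC} examined higher approximations for
mixtures, and Tipton, Tompson and Loyalka~\cite{TTL} carried the
computation to high orders for binary hard-sphere mixtures. The Lorentz
gas can be solved exactly and is a traditional severe test of the
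expansion~\cite{CC,Mason}. Its low-order correction factors, such as
$32/(9\pi)$, are classical, and the expectation that it is the least
favourable case is an old one. We know of no proof of this expectation for
general mixtures and general order. The recent analysis of the hard-sphere
operator by Karlin~\cite{Karlin} discusses finite Sonine sections of the
pure gas, but does not supply such an estimate.

Upper bounds can be obtained from complementary variational principles, as
developed by Jensen, Smith and Wilkins~\cite{JSW}. They are evaluated with
trial functions for a given collision operator. A Cauchy--Schwarz argument
of this kind suffices for the lowest-order diffusion bound, for which we
claim no novelty. We use the same idea in Section~\ref{hardvisc}. The
results at arbitrary order require a different method.

Three of its ingredients are known. The passage to relative and
centre-of-mass velocities preserves the degree of Hermite
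polynomials~\cite{Kumar}. Laguerre polynomials have a positivity property
which comes from birth and death processes~\cite{KM}. A symmetric matrix
with non-positive off-diagonal elements can be tested for positivity on a
single positive vector~\cite{BP}. The new step is to construct from the
Lorentz gas a truncation of the Sonine series which reduces the
dissipation in every collision channel at once.

Two terms are used in a fixed sense. An {\em exact\/} coefficient is the
Chapman--Enskog coefficient of the linearized Boltzmann equation, without
truncation. A constant is {\em optimal\/} if no better one holds for all
mixtures of the class considered.

\section{Mixtures of atomic gases}
\subsection{The Problem}
Consider finitely many species with masses $m_i>0$ and number densities
$n_i>0$, in units where $k_B=T=1$. The reduced velocity
$\vec c=\sqrt{m_i}\,\vec v$ is a standard Gaussian vector. Gaussian
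averages are written $\av{\cdot}$. A perturbation of equilibrium is a
family $f=(f_i(\vec c))$ of real square-integrable functions, and
$(f,g)=\sum_in_i\av{f_ig_i}$.

The collision kernels are
\begin{equation}
B_{ij}=|\vec v-\vec v_*|^{2s}\,b_{ij}(\cos\psi),\qquad 0<s<1,
\label{kernel}
\end{equation}
where $\psi$ is the deflection angle. The functions $b_{ij}=b_{ji}\ge0$
are arbitrary, subject to
$0<\int_{S^2}b_{ij}\,(1-\cos\psi)\,\d\vec\omega<\infty$. No angular
cut-off is assumed. Hard spheres with collision distances $d_{ij}$ have
$s=1/2$ and $b_{ij}=d_{ij}^2/4$. The $d_{ij}$ need not be additive.
Repulsive potentials $r^{-\nu}$ with $\nu>4$ have $s=1/2-2/\nu$.

The dissipation is the quadratic form of the linearized collision
operator,
\begin{equation}
\cE(f)=\frac14\sum_{i,j}n_in_j\Big\langle\int_{S^2}B_{ij}
\big[f_i(\vec c\,')+f_j(\vec c_*{}')-f_i(\vec c)-f_j(\vec c_*)\big]^2
\d\vec\omega\Big\rangle .
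\end{equation}
Primes denote values after the collision, and $\vec\omega$ is the outgoing
direction of the relative velocity. The response to a source $S$ is
\begin{equation}
K(S)=\sup_f\,[\,2(S,f)-\cE(f)\,].
\label{var}
\end{equation}
The sources of interest are
\begin{equation}
S^D_i=\frac{\zeta_i\,c_x}{n_i\sqrt{m_i}}\quad\Big(\sum_i\zeta_i=0\Big),
\qquad S^\eta_i=c_xc_y,\qquad
S^\lambda_i=\frac{c_x(c^2-5)}{2\sqrt{m_i}} .
\end{equation}
The symmetric diffusion matrix $D$ is given by
$K(S^D)=\sum D_{ij}\zeta_i\zeta_j/\sum n_i$. Inequalities for $D$ refer to
this quadratic form. The viscosity is $\eta=K(S^\eta)$. The thermal
conductivity $\lambda$ is the supremum~(\ref{var}) for $S^\lambda$ under
the condition that there be no diffusion, $\av{\vec c\,f_i}=0$ for all
$i$~\cite{CC,Gio}.

Restricting $f$ to polynomials of degree at most $2N+1$ defines $D_N$ and
$\lambda_N$. Degree at most $2N+2$ defines $\eta_N$. By rotational
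invariance, only components with the angular dependence of the source
matter. It is therefore equivalent to use the Sonine functions
$c_xL_n^{3/2}(c^2/2)$ or $c_xc_yL_n^{5/2}(c^2/2)$ with $n\le N$, where
$L_n^\alpha$ is the Laguerre polynomial. The usual first approximations
are $D_0$, $\eta_0$ and $\lambda_1$. All the approximations are finite,
since a polynomial with $\cE(f)=0$ is a collision invariant and is
orthogonal to the sources.

With $(b)_k=b(b+1)\cdots(b+k-1)$ and $\kappa=5/2-s$, put
\begin{gather}
\varpi_k=\frac{\Gamma(\frac52)^2}{\Gamma(\frac52+s)\Gamma(\frac52-s)}\,
\frac{(s)_k^2}{k!\,(\frac52+s)_k},\qquad
\theta_N=\sum_{k=0}^N\varpi_k,\qquad
\sigma_N=\frac{(N+s)\varpi_N}{\theta_N},\label{theta}\\
\chi_N=\theta_N-\frac1\kappa\Big[\sigma_N(\kappa-1+\sigma_N)\,\theta_N
+\frac52(1-s)\,\varpi_N\Big].\label{chi}
\end{gather}
The main result is the following.

\medskip\noindent{\bf Theorem.}
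{\em For every mixture with kernels~(\ref{kernel}),
\begin{align}
\theta_ND\le D_N\le D,\qquad \theta_N\eta\le\eta_N\le\eta
&\qquad(N\ge0),\label{main1}\\
\chi_N\lambda\le\lambda_N\le\lambda&\qquad(N\ge1).\label{main2}
\end{align}
For $D$ and $\lambda$ the constants are optimal for every $N$, even among
binary mixtures with any prescribed $b_{ij}$. They are the values of
$D_N/D$ and $\lambda_N/\lambda$ in the Lorentz gas.}
\medskip

Gauss's summation formula gives $\sum_k\varpi_k=1$. Moreover
$\varpi_k\sim C_sk^{-\kappa-1}$ with
$C_s=\Gamma(5/2)^2/[\Gamma(\kappa)\Gamma(s)^2]$. Hence
\begin{equation}
1-\theta_N\sim\frac{C_s}{\kappa}\,N^{-\kappa},\qquad
1-\chi_N\sim C_s\,N^{-\kappa}.
\label{rate}
\end{equation}
For hard spheres $\kappa=2$ and $C_s=9/16$. The first constants are listed
in table~\ref{tab}.

\begin{table}[h]
\caption{Optimal constants for hard spheres}
\label{tab}
\begin{tabular}{ccc}
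\hline
$N$ & \quad $\theta_N$ (diffusion) \quad & \quad $\chi_N$ (conduction)\\
\hline
0 & $9\pi/32\approx0.884$ & --\\
1 & $39\pi/128\approx0.957$ & $225\pi/832\approx0.850$\\
2 & $1275\pi/4096\approx0.978$ & \quad$1299\pi/4352\approx0.938$\\
\hline
\end{tabular}
\end{table}

\subsection{Reduction to one variable}
\label{reduction}
For a pair of species let $\mu_{ij}=m_i/(m_i+m_j)$ and
$m_{ij}=m_im_j/(m_i+m_j)$. The substitution
\begin{equation}
\vec c=\sqrt{\mu_{ji}}\,\vec u+\sqrt{\mu_{ij}}\,\vec w,\qquad
\vec c_*=-\sqrt{\mu_{ij}}\,\vec u+\sqrt{\mu_{ji}}\,\vec w
\label{rot}
\end{equation}
is a rotation of $\mathbb R^6$, so $\vec u$ and $\vec w$ are independent
standard Gaussian vectors. We have $\vec v-\vec v_*=\vec u/\sqrt{m_{ij}}$.
A collision changes only the direction of $\vec u$.

Let $F_{ij}(\vec u,\vec w)=f_i(\vec c)+f_j(\vec c_*)$, and let $\Pi_l$
project on the spherical harmonics of order $l$ in that direction. The
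Funk--Hecke formula gives
\begin{equation}
\cE=\frac12\sum_{i,j}n_in_jm_{ij}^{-s}\,\cE_{ij},\qquad
\cE_{ij}=\sum_{l\ge1}b_{ij}^{(l)}\av{u^{2s}(\Pi_lF_{ij})^2},
\label{pair}
\end{equation}
with $b_{ij}^{(l)}=\int b_{ij}\,[1-P_l(\cos\psi)]\,\d\vec\omega$ positive
and finite. For non-integrable $b_{ij}$ this follows from the bounded case
by monotone convergence.

Let $\cP_k$ be the orthogonal projection on the Hermite polynomials of
total degree $k$. For a finitely supported sequence $\xi$, and $p=1$ or
$2$, define the truncation
\begin{equation}
T=\sum_n\xi_n\cP_{p+2n},
\label{T}
\end{equation}
acting in the same way on all species. The $\cP_k$ commute with rotations
and with the addition of further Gaussian variables. Replacing $f$ by $Tf$
therefore replaces each $F_{ij}$ by $TF_{ij}$, where the degree may now be
counted in the variables $\vec u,\vec w$.

Expand $F_{ij}$ in terms of the form
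\[
H(\vec w)\;u^lY_{lm}(\vec u/u)\sum_na_nL_n^{\alpha}(u^2/2),\qquad
\alpha=l+\tfrac12 ,
\]
where $H$ runs through an orthogonal Hermite basis. We call these terms
{\em channels}. By~(\ref{pair}), $\cE$ is a sum, with positive
coefficients, of the quantities
\begin{equation}
Q_\alpha(a)=\int_0^\infty\Big[\sum_na_nL_n^\alpha(x)\Big]^2
x^{\alpha+s}\e^{-x}\,\d x
\end{equation}
over the channels with $l\ge1$. The $n$-th term of a channel is a Hermite
polynomial of degree $\deg H+l+2n$. If $\deg H+l-p$ is odd, $T$
annihilates the channel. Otherwise $\deg H+l=p+2q$, where $q\ge0$ because
$l\ge1$ and $p\le2$, and $T$ acts by
\begin{equation}
a_n\longmapsto\xi_{n+q}\,a_n .
\label{shift}
\end{equation}

We thus need sequences $\xi$ for which~(\ref{shift}) reduces $Q_\alpha$ by
a fixed factor, for all $\alpha\ge3/2$ and all $q\ge0$. It suffices to
consider finitely supported $a$. Indeed, polynomials are dense in
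$L^2((1+x^s)x^\alpha\e^{-x}\d x)$, and the finite-rank map~(\ref{shift})
is continuous on that space.

\section{Truncation of Sonine series}
Throughout this section $\alpha\ge3/2$ and $A=\alpha+1$. Products of
sequences are taken term by term. ``Decreasing'' allows equality.

\subsection{The collision matrix}
Write $Q_\alpha(a)=\sum W_{nk}a_na_k$. The generating function of the
Laguerre polynomials gives, for $t>0$,
\[
\sum_{n,k}X^nX'^k\int_0^\infty L_n^\alpha L_k^\alpha\,x^\alpha
\e^{-(1+t)x}\d x
=\frac{\Gamma(A)(1+t)^A}{[(1+t-tX)(1+t-tX')-XX']^{A}} .
\]
Expanding first in the last term $XX'$ shows that all Taylor coefficients
on the right are non-negative (compare~\cite{KM}). Now $x^s$ is a positive
multiple of $\int_0^\infty(1-\e^{-tx})t^{-1-s}\d t$, and the $L_n^\alpha$
are orthogonal for $t=0$. Hence
\begin{equation}
W_{nk}\le0\qquad(n\ne k).
\label{sign}
\end{equation}

Define $e_\nu$ and $R_\nu$ by
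\[
(1-X)^s=1-\sum_{\nu\ge1}e_\nu X^\nu,\qquad
(1-X)^{-s}=\sum_{\nu\ge0}R_\nu X^\nu ,
\]
with $R_\nu=0$ for $\nu<0$. The $e_\nu$ are positive with sum 1, $e_1=s$
and $e_{\nu+1}=e_\nu(\nu-s)/(\nu+1)$. For $\nu\ge0$ the
$R_\nu=(s)_\nu/\nu!$ are positive and decreasing. The fractional
difference
\[
(\nabla a)_k=a_k-\sum_{\nu\ge1}e_\nu a_{k+\nu}
\]
is defined for bounded sequences. On finitely supported sequences it is
inverted by $a_n=\sum_kR_{k-n}(\nabla a)_k$.

The connection formula
$L_n^\alpha=L_n^{\alpha+s}-\sum_{\nu=1}^ne_\nu L_{n-\nu}^{\alpha+s}$ gives
$Q_\alpha(a)=\sum_k\Omega_k(\nabla a)_k^2$, with
$\Omega_k=\Gamma(A+s+k)/k!$. Thus, for bounded $a$,
\begin{equation}
\sum_n(Wa)_nX^n=(1-X)^s\sum_k\Omega_k(\nabla a)_kX^k ,
\label{Wa}
\end{equation}
and each $(Wa)_n=\sum_kW_{nk}a_k$ converges absolutely.

For $b<A$, Gauss's formula for ${}_2F_1(-s,b+k;A+k;1)$ shows that
\begin{equation}
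a_n=\frac{(b)_n}{(A)_n}\quad\Longrightarrow\quad
(\nabla a)_k=\frac{(b)_k\,\Gamma(A)\Gamma(A+s-b)}
{\Gamma(A+s+k)\Gamma(A-b)} .
\label{gauss}
\end{equation}
The case $b=s$ will be denoted by
\[
g_n=\frac{(s)_n}{(A)_n},\qquad
\beta_k=(\nabla g)_k=\beta_0\frac{(s)_k}{(A+s)_k},\qquad
\beta_0=\frac{\Gamma(A)^2}{\Gamma(A+s)\Gamma(A-s)} .
\]
We have $\sum_kR_k\beta_k=1$, again by Gauss's formula, and
$\Omega_k\beta_k=\gamma R_k$ with $\gamma=\Omega_0\beta_0$.
Equation~(\ref{Wa}) becomes
\begin{equation}
\nabla a=\beta z\quad\Longrightarrow\quad
\sum_n(Wa)_nX^n=\gamma\,(1-X)^s\sum_kz_kR_kX^k .
\label{Wz}
\end{equation}
In particular $(Wg)_0=\gamma$ and $(Wg)_n=0$ for $n\ge1$. For
$\alpha=3/2$, the sequence $g$ is the exact solution of the Lorentz
diffusion problem.

The truncated solutions are $g\phi^M$, where
\begin{equation}
\phi^M_n=\frac1{g_n}\sum_{k=n}^MR_{k-n}\beta_k .
\label{phi}
\end{equation}
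They correspond to $z_k=1$ for $k\le M$ and $z_k=0$ otherwise, so that
$W(g\phi^M)=Wg$ on $0\le n\le M$. With $\rho_n=(n+s)g_n=(n+A)g_{n+1}$ they
satisfy
\begin{equation}
\rho_n(\phi_n^M-\phi_{n+1}^M)=(M+s)\,\beta_MR_{M-n}.
\label{dphi}
\end{equation}
To see this, write the left side as
$\sum_{k=n}^M\beta_k[(n+s)R_{k-n}-(n+A)R_{k-n-1}]$. The recurrences
\begin{equation}
\nu R_\nu=(\nu+s-1)R_{\nu-1},\qquad
(k+s-1)\beta_{k-1}=(k+s-1+A)\beta_k
\label{rec}
\end{equation}
turn the summand into $U_k-U_{k-1}$, where $U_k=(k+s)\beta_kR_{k-n}$ and
$U_{n-1}=0$.

\subsection{A comparison principle}
Let $I$ be either $\{0,1,\dots\}$ or $\{1,2,\dots\}$. Let $h$ be bounded,
positive on $I$ and zero outside. Let $\xi$ have finite support in $I$,
with $0\le\xi_n\le C\le1$. Suppose that
\begin{equation}
Wh\ge0\ \mbox{ on } I,\qquad W(\xi h)\le Wh\ \mbox{ wherever }\xi>0 .
\label{hyp}
\end{equation}

By~(\ref{sign}), the matrix $Z_{nk}=(C-\xi_n\xi_k)W_{nk}$ has non-positive
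off-diagonal elements. By~(\ref{hyp}),
$(Zh)_n\ge(C-\xi_n)(Wh)_n\ge0$ on $I$. For $a$ finitely supported in $I$
we use $2a_na_k\le a_n^2h_k/h_n+a_k^2h_n/h_k$ and obtain
\[
\sum_{n,k}Z_{nk}a_na_k\ \ge\ \sum_{n\in I}\frac{a_n^2}{h_n}
\sum_{k:\,a_k\ne0}Z_{nk}h_k\ \ge\ \sum_{n\in I}\frac{a_n^2}{h_n}(Zh)_n
\ \ge\ 0 .
\]
Hence {\em condition~(\ref{hyp}) implies}
\begin{equation}
Q_\alpha(\xi a)\le C\,Q_\alpha(a)\qquad
\mbox{\em for all $a$ supported in $I$.}
\label{comp}
\end{equation}

\subsection{Admissible sequences}
\label{adm}
We now look for a sufficient condition for~(\ref{hyp}) which is preserved
on passing from one channel to another. Put $\delta_n=\xi_n-\xi_{n+1}$. A
finitely supported sequence with $\xi_0\le1$ will be called
{\em $\alpha$-admissible\/} if
\begin{equation}
{\rm(i)}\quad\nabla(\rho\delta)\ge0,\qquad\qquad
{\rm(ii)}\quad\sum_{\nu\ge1}e_\nu g_\nu(1-\xi_\nu)\le1-\xi_0 .
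\end{equation}
The inverse of $\nabla$ has non-negative coefficients. Condition (i)
therefore makes $\xi$ decreasing and non-negative.

Define $z$ by $\nabla(\xi g)=\beta z$. Then
$\xi=\sum_M(z_M-z_{M+1})\phi^M$, and~(\ref{dphi}) gives
\[
\nabla(\rho\delta)_M=(M+s)\,\beta_M\,(z_M-z_{M+1}).
\]
So (i) says that $z$ is decreasing. Condition (ii) reads
$\nabla((1-\xi)g)_0\ge0$, that is $z_0\le1$. Since
$R_n=\sum_{\nu=1}^ne_\nu R_{n-\nu}$ for $n\ge1$, equation~(\ref{Wz})
yields
\[
W(\xi g)_0=\gamma z_0\le\gamma,\qquad
W(\xi g)_n=\gamma\sum_{\nu=1}^ne_\nu R_{n-\nu}(z_n-z_{n-\nu})\le0
\quad(n\ge1).
\]
Thus~(\ref{hyp}) holds with $h=g$, and~(\ref{comp}) holds with $C=\xi_0$.

To change channels we use a product rule. Let $a$ be finitely supported
with $\nabla a\ge0$. Then $a\ge0$. If a sequence $b$ is non-negative and
decreasing up to the last index at which $a$ is non-zero, the definition
of $\nabla$ gives
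\begin{equation}
\nabla(ba)\ge b\,\nabla a\ge0 .
\label{product}
\end{equation}

Suppose first that $A$ is increased to $A'$. Both $g_n$ and $\rho_n$ are
multiplied by $(A)_n/(A')_n$, which is decreasing and at most 1. Condition
(i) is preserved by~(\ref{product}). Condition (ii) is preserved because
$1-\xi_\nu\ge0$.

Suppose next that $\xi_n$ is replaced by $\xi_{n+1}$. Then
$\rho_n\delta_n$ is replaced by
\[
\rho_n\delta_{n+1}=\frac{n+A}{n+1+s}\,(\rho\delta)_{n+1}.
\]
The prefactor decreases and $\nabla$ commutes with the shift, so (i) is
preserved. The number $\beta_0z_0=\nabla(\xi g)_0$ is diminished by
$\nabla(g\delta)_0$. This is non-negative by~(\ref{product}), since
$g_n\delta_n=\rho_n\delta_n/(n+s)$. Hence (ii) is preserved too.

We conclude that {\em a $3/2$-admissible sequence satisfies}
\begin{equation}
Q_\alpha\big((\xi_{n+q}a_n)_n\big)\le\xi_0\,Q_\alpha(a)\qquad
\mbox{\em for all }\alpha\ge\tfrac32,\ q\ge0 .
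\label{all}
\end{equation}
The first example is $\xi=\phi^N$, formed with $\alpha=3/2$. Its sequence
$z$ is decreasing with $z_0=1$, and $R_k\beta_k=\varpi_k$. Therefore
{\em $\phi^N$ is $3/2$-admissible, with $\phi_0^N=\theta_N$.}

\subsection{The sequence for thermal conduction}
\label{heatseq}
Here $\alpha=3/2$, $A=5/2$, $\kappa=A-s$ and $N\ge1$. We abbreviate
$\phi^N,\theta_N,\sigma_N$ to $\phi,\theta,\sigma$. The sequence will
again be the ratio of the truncated to the exact Lorentz solution. The
source is now at $n=1$, and the coefficient at $n=0$ must vanish.

\subsubsection{Construction}
Let $y_k=k/(k+s-1)$. Then $y_kR_k=R_{k-1}$ and $1-y_k=(s-1)_k/(s)_k$.
Equation~(\ref{gauss}), with $b=s$ and $b=s-1$, shows that
\[
h_n=\frac\kappa A\,y_ng_n\qquad\mbox{satisfies}\qquad
(\nabla h)_k=\beta_k\Big(y_k-\frac sA\Big).
\]
We have $h_0=0$ and $h_n>0$ for $n\ge1$. By~(\ref{Wz}), $(Wh)_1=\gamma$
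and $(Wh)_n=0$ for $n\ge2$. Put
\begin{equation}
h^N_n=\sum_{k=n}^NR_{k-n}\beta_k\Big(y_k-\frac{s-\sigma}A\Big).
\label{hN}
\end{equation}
Using~(\ref{Wz}) once more,
\begin{equation}
(Wh^N)_n=(Wh)_n\qquad(1\le n\le N).
\label{galerkin}
\end{equation}

To evaluate~(\ref{hN}) introduce
\[
r_n=\beta_NR_{N-n}/g_n,\qquad t_n=(N-n+s)\,r_n ,
\]
so that $t_0=\sigma\theta$. By~(\ref{rec}), the difference of
$\beta_k(k-n+s)R_{k-n}$ between $k$ and $k-1$ equals
$\beta_kR_{k-n}[A(n+s-1)/(k+s-1)-\kappa]$. Summation over $k$ gives
\[
A(n+s-1)\sum_{k=n}^N\frac{R_{k-n}\beta_k}{k+s-1}=g_n(\kappa\phi_n+t_n).
\]
Since $y_k=1+(1-s)/(k+s-1)$, the quantity $V_n=A(n+s-1)h_n^N/g_n$ is
\begin{align}
V_n&=(n+s-1)(\kappa+\sigma)\phi_n+(1-s)(\kappa\phi_n+t_n)\nonumber\\
&=n(\kappa+\sigma)\phi_n+(1-s)(t_n-\sigma\phi_n).\label{V}
\end{align}
In particular $V_0=0$, whence $h_0^N=0$. We define
\begin{equation}
\xi_0=0,\qquad \xi_n=\frac{h_n^N}{h_n}=\frac{V_n}{\kappa n}\quad(n\ge1).
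\label{xi}
\end{equation}
From~(\ref{dphi}), $\phi_1=\theta(1-\sigma/s)$. Also
$t_1=AN\varpi_N/s=A(\sigma\theta/s-\varpi_N)$. Substitution in~(\ref{V})
gives
\begin{equation}
\xi_1=\chi_N<\theta_N<1 .
\label{xi1}
\end{equation}
We show next that the shifted sequence $(\xi_{n+1})_{n\ge0}$ is
$3/2$-admissible.

\subsubsection{The first condition}
Equation~(\ref{dphi}) reads $(n+s)(\phi_n-\phi_{n+1})=(N+s)r_n$. The first
recurrence~(\ref{rec}) gives $(n+s)t_{n+1}=(N-n)(n+A)r_n$. Together they
imply
\[
(\kappa\phi_n+t_n)-(\kappa\phi_{n+1}+t_{n+1})=Ar_n .
\]
The first line of~(\ref{V}) then yields
\[
V_{n+1}-V_n=(\kappa+\sigma)\phi_n-[(\kappa+\sigma)(N+s)+(1-s)A]\,r_n .
\]
For $0\le n\le N$ write
\[
t_n-\sigma\phi_n=r_n[(N+s)(1-p_n)-n],\qquad
p_n=g_n\,\frac{\phi_n}{\phi_0}\,\frac{R_N}{R_{N-n}} .
\]
Now $\kappa n(n+1)(\xi_n-\xi_{n+1})=V_n-n(V_{n+1}-V_n)$ and
$\rho_{n-1}=(n+\alpha)g_n$. Hence, for $1\le n\le N$,
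\begin{multline}
\kappa\,\rho_{n-1}(\xi_n-\xi_{n+1})=\beta_NR_{N-n}\,\frac{n+\alpha}{n+1}\\
\times\Big[(\kappa+\sigma)(N+s)+(1-s)\alpha
+(1-s)(N+s)\frac{1-p_n}{n}\Big].
\label{key}
\end{multline}

Both $\phi$ and $R$ decrease, so $0\le p_n\le g_n\le(1)_n/(2)_n=1/(n+1)$.
It follows that, for $1\le n<N$,
\[
\frac{1-p_n}{n}-\frac{1-p_{n+1}}{n+1}
=\frac{1-(n+1)p_n+np_{n+1}}{n(n+1)}\ge0 .
\]
The right side of~(\ref{key}) is therefore $R_{N-n}$ times a positive
decreasing sequence. The fractional difference of $n\mapsto R_{N-n}$ is 1
at $n=N$ and zero elsewhere. Rule~(\ref{product}) now proves condition (i)
for $(\xi_{n+1})_{n\ge0}$. In particular $0\le\xi_n\le\chi_N$ for all $n$.

\subsubsection{The second condition}
Let $a=h-h^N=(1-\xi)h$. This sequence is non-negative and $a_0=0$.
By~(\ref{galerkin}), $(Wa)_1=0$. By~(\ref{Wa}) this means
$(A+s)(\nabla a)_1=s(\nabla a)_0$. With $G=A+s+s^2$ it becomes
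\[
Ga_1=\sum_{\nu\ge1}[(A+s)e_\nu-se_{\nu+1}]\,a_{\nu+1}
=\sum_{\nu\ge1}e_\nu\frac{A\nu+G}{\nu+1}\,a_{\nu+1}.
\]
Since $h_{\nu+1}/h_1=(\nu+1)g_\nu A/(A+\nu)$, division by $Gh_1$ gives
\[
1-\xi_1=\sum_{\nu\ge1}e_\nu g_\nu(1-\xi_{\nu+1})\,
\frac{1+A\nu/G}{1+\nu/A}.
\]
The last factor is at least 1, because $G<9/2<A^2$. This proves condition
(ii) for $(\xi_{n+1})_{n\ge0}$.

Inequality~(\ref{all}) now applies to the shifted sequence. The comparison
principle also applies to $\xi$ itself, with $I=\{1,2,\dots\}$,
by~(\ref{galerkin}). Hence {\em the sequence~(\ref{xi}) satisfies}
\begin{equation}
Q_\alpha\big((\xi_{n+q}a_n)_n\big)\le\chi_N\,Q_\alpha(a)
\label{allheat}
\end{equation}
{\em for all $\alpha\ge3/2$ and $q\ge1$, and also for $\alpha=3/2$, $q=0$
provided that $a_0=0$.}

\section{Transport coefficients}
\subsection{Power-law mixtures}
The upper bounds in~(\ref{main1}) and~(\ref{main2}) are immediate
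from~(\ref{var}). We prove the lower bounds and then their optimality.

\subsubsection{Diffusion and viscosity}
In~(\ref{T}) take $\xi=\phi^N$, formed with $\alpha=3/2$. Choose $p=1$ for
diffusion and $p=2$ for viscosity. Summing~(\ref{all}) over all channels
and all pairs of species gives
\begin{equation}
\cE(Tf)\le\theta_N\,\cE(f)
\label{contr}
\end{equation}
for every $f$ of finite dissipation. If $S$ is any source of Hermite
degree $p$, then $(S,Tf)=\theta_N(S,f)$. Therefore
\begin{equation}
2(S,Tf)-\cE(Tf)\ \ge\ \theta_N\,[\,2(S,f)-\cE(f)\,].
\label{trial}
\end{equation}
The function $Tf$ is a polynomial of degree at most $2N+p$. Taking the
supremum over $f$ proves~(\ref{main1}).

\subsubsection{Thermal conduction}
Take $p=1$ and the sequence~(\ref{xi}). Absence of diffusion means
$\cP_1f=0$, a condition which $T$ preserves. The only channels with $q=0$
have $\deg H=0$ and $l=1$. In them $a_0=0$, because $\cP_1F_{ij}=0$.
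Inequality~(\ref{allheat}) thus covers every channel, and
$\cE(Tf)\le\chi_N\cE(f)$.

The source $S^\lambda$ has Hermite degree 3. By~(\ref{xi1}),
$(S^\lambda,Tf)=\chi_N(S^\lambda,f)$. The argument of~(\ref{trial})
proves~(\ref{main2}).

\subsubsection{The Lorentz limit}
Fix the $b_{ij}$ and consider the binary mixture
\[
m_1=\varepsilon^2,\quad n_1=\varepsilon^{1-s},\qquad m_2=n_2=1,\qquad
\varepsilon\to0 .
\]
We work in the finite-dimensional Sonine space of a fixed order $M$. We
may assume $\cP_1f_2=0$. For conduction this is part of the constraint.
For diffusion it is achieved by subtracting a multiple of the momentum,
which changes neither term in~(\ref{var}).

Put $f_2=\sqrt{n_1}\,\varepsilon^{-s}\tilde f_2$. By~(\ref{pair}),
\[
\varepsilon^{2s}n_1^{-1}\cE=(1+\varepsilon^2)^s\,\cE_{12}(f_1,f_2)
+2^{s-1}n_1\,\cE_{11}(f_1)+2^{s-1}\cE_{22}(\tilde f_2).
\]
In the heterogeneous term, $\vec c\to\vec u$ by~(\ref{rot}). The part of
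$f_2(\vec c_*)$ which depends on $\vec u$ has coefficients of order
$\sqrt{n_1}\,\varepsilon^{1-s}$ and disappears. The rescaled form
converges to
\[
b_{12}^{(1)}\av{c^{2s}f_1^2}+2^{s-1}\cE_{22}(\tilde f_2),
\]
which is positive definite on the space considered. The diffusion source
acts on $f_1$ only. In the conduction source, the weight of $\tilde f_2$
relative to $f_1$ is $\varepsilon^{(1-s)/2}$, which tends to zero.

After rescaling by factors independent of $M$, the coefficients $D_M$ and
$\lambda_M$ therefore converge to
\[
\max_{a_0,\dots,a_M}[2a_0-Q_{3/2}(a)]=\frac{\theta_M}{\gamma},\qquad
\max_{a_1,\dots,a_M}[2a_1-Q_{3/2}(a)]=\frac{h_1\chi_M}{\gamma},
\]
all other $a_n$ being zero. These are the truncated problems of the
Lorentz gas. Their maximizers are $g\phi^M/\gamma$ and $h^M/\gamma$.
Consequently
\[
\limsup_{\varepsilon\to0}\frac{D_N}{D}\le
\lim_{\varepsilon\to0}\frac{D_N}{D_M}=\frac{\theta_N}{\theta_M},\qquad
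\limsup_{\varepsilon\to0}\frac{\lambda_N}{\lambda}\le
\frac{\chi_N}{\chi_M}.
\]
By~(\ref{rate}), $\theta_M$ and $\chi_M$ tend to 1 as $M\to\infty$. Hence
$D_N/D\to\theta_N$ and $\lambda_N/\lambda\to\chi_N$. This completes the
proof of the Theorem.

\subsubsection{Coupled flows}
When diffusion and heat flow occur together, the source is
$S=S^D+\zeta_0S^\lambda$. The quadratic form $K(S)$ in the variables
$\zeta_0,\zeta_i$ is the full Onsager matrix, which includes thermal
diffusion. Let $K_N(S)$ be its approximation of degree $2N+1$, with
$N\ge1$.

Complete the functions of finite dissipation, modulo null vectors, in the
norm $\|f\|=\cE(f)^{1/2}$. By~(\ref{contr}) with $N=0$, the projection
$\cP_1$ is bounded in this norm. Since
$(S^\lambda,f)=(S^\lambda,f-\cP_1f)$, and since $D$ and $\lambda$ are
finite, $(S,\cdot)$ is a bounded functional. Let $\Psi$ represent it. Then
$K=\|\Psi\|^2$, and $K-K_N$ is the squared distance from $\Psi$ to the
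polynomials of degree at most $2N+1$.

Split $\Psi=\Psi'+\Psi''$, with $\Psi'$ in the kernel of $\cP_1$ and
$\Psi''$ orthogonal to it. On that kernel $\Psi'$ represents
$\zeta_0S^\lambda$, so its distance is at most $\sqrt{1-\chi_N}\,\|\Psi'\|$
by~(\ref{main2}). The vector $\Psi''$ represents a source of Hermite
degree 1, so its distance is at most $\sqrt{1-\theta_N}\,\|\Psi''\|$
by~(\ref{trial}). The triangle and Cauchy--Schwarz inequalities give
\begin{equation}
(\theta_N+\chi_N-1)\,K(S)\le K_N(S)\le K(S).
\label{onsager}
\end{equation}

\subsection{Hard-sphere mixtures}
\subsubsection{Viscosity}
\label{hardvisc}
For hard spheres the bound on $\eta_0$ can be sharpened. Here
$b_{ij}^{(l)}=\pi d_{ij}^2$ for all $l\ge1$. Since $\eta_N\to\eta$, it
suffices to consider polynomials $f_i$ equal to $c_xc_y$ times a radial
function. Write $Y=u_xu_y$, so that $\av{Y^2}=1$, and put
$\Lambda=256/(75\pi)$.

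By~(\ref{rot}), $\nabla_wf_i=\sqrt{m_i/m_j}\,\nabla_uf_i$ and
$\nabla_wf_j=-\sqrt{m_j/m_i}\,\nabla_uf_j$, where a subscript marks an
ordinary gradient. The Hermite expansion of $F_{ij}$ in $\vec w$ therefore
begins with
\[
F_{ij}=F_0(\vec u)+\vec w\cdot\nabla_uF_1(\vec u)+\cdots ,
\]
where $F_0$ and $F_1$ are the averages over $\vec w$ of $f_i+f_j$ and of
$\sqrt{m_i/m_j}\,f_i-\sqrt{m_j/m_i}\,f_j$. By rotational covariance, both
are equal to $Y$ times a radial function. Neither $F_0$ nor $\nabla_uF_1$
has a component with $l=0$, so
\begin{equation}
\cE_{ij}(f)\ge\pi d_{ij}^2\big[\av{uF_0^2}+\av{u|\nabla_uF_1|^2}\big].
\label{low}
\end{equation}
In $\cP_2F_{ij}$ the remaining term depends on $\vec w$ only. Thus
\begin{equation}
\cE_{ij}(\cP_2f)=\pi d_{ij}^2\big[\av{YF_0}^2\av{uY^2}
+\av{YF_1}^2\av{u|\nabla_uY|^2}\big].
\label{first}
\end{equation}

Let $\bar u=\av u=\sqrt{8/\pi}$. Then $\av{u^3}=4\bar u$ and
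$\av{u^5}=24\bar u$. The angular means of $Y^2$ and $|\nabla_uY|^2$ are
$u^4/15$ and $2u^2/3$. Hence
\[
\av{uY^2}=\tfrac85\bar u,\qquad \av{Y^2/u}=\tfrac4{15}\bar u,\qquad
\av{u|\nabla_uY|^2}=\tfrac83\bar u .
\]
The Cauchy--Schwarz inequality gives
$\av{YF_0}^2\le\frac4{15}\bar u\av{uF_0^2}$. For the second term we use
the field
\[
\vec J=\tfrac1{30}\big[(12+u^2)\nabla_uY-2Y\vec u\big].
\]
It satisfies $\vec u\cdot\vec J-{\rm div}\,\vec J=Y$, so that
$\av{YF_1}=\av{\vec J\cdot\nabla_uF_1}$. Moreover
\[
\av{|\vec J|^2/u}=\tfrac1{900}\av{96u+\tfrac{48}5u^3+\tfrac25u^5}
=\tfrac4{25}\bar u .
\]
Hence $\av{YF_1}^2\le\frac4{25}\bar u\av{u|\nabla_uF_1|^2}$.

Both products, $\frac85\cdot\frac4{15}\bar u^2$ and
$\frac83\cdot\frac4{25}\bar u^2$, equal $\Lambda$. Comparison
of~(\ref{low}) and~(\ref{first}) gives $\cE(\cP_2f)\le\Lambda\,\cE(f)$. As
$(S^\eta,f)=(S^\eta,\cP_2f)$, it follows that
\begin{equation}
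\eta_0\le\eta\le\frac{256}{75\pi}\,\eta_0 .
\label{eta0}
\end{equation}

\subsubsection{Collision periodicities}
The viscosity proposed in~\cite{KH}, written for any number of species and
in our units, is
\begin{equation}
\eta_\tau=\sum_in_i\tau_i,\qquad
\frac1{\tau_i}=\frac{16\sqrt\pi}5\sum_jn_jd_{ij}^2\,
\frac{2m_j}{m_i+m_j}\sqrt{\frac{m_i+m_j}{2m_im_j}} .
\end{equation}
For $f_i=a_ic_xc_y$, equations~(\ref{pair}) and~(\ref{first}) give
\begin{equation}
\cE(f)=\frac{8\sqrt{2\pi}}5\sum_{i,j}\frac{n_in_jd_{ij}^2}{\sqrt{m_{ij}}}
\Big[(\mu_{ji}a_i+\mu_{ij}a_j)^2+\frac53\,\mu_{ij}\mu_{ji}(a_i-a_j)^2\Big].
\label{form}
\end{equation}
If $5/3$ is replaced by 1, the bracket becomes
$\mu_{ji}a_i^2+\mu_{ij}a_j^2$ and the form becomes
$\sum_in_ia_i^2/\tau_i$. The corresponding maximum in~(\ref{var}) is
exactly $\eta_\tau$. The true form~(\ref{form}) lies between this diagonal
form and $5/3$ times it, so $\frac35\eta_\tau\le\eta_0\le\eta_\tau$.
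With~(\ref{eta0}) we obtain, {\em for every hard-sphere mixture},
\begin{equation}
\frac35\,\eta_\tau\le\eta\le\frac{256}{75\pi}\,\eta_\tau .
\label{KHbound}
\end{equation}

To test the constants, take two species, keep $d_{12}$ fixed, and let
$d_{11}\to0$ and $d_{22}\to\infty$. At any fixed order $M$ this removes
$\cE_{11}$ and forces $f_2=0$. By~(\ref{form}), $\eta_0/\eta_\tau$ tends
to $(1+\frac23\mu_{12})^{-1}$. The bound~(\ref{main1}) is uniform in all
parameters, so these limits and the following ones may be interchanged
with $M\to\infty$.

If $m_1/m_2\to0$, the remaining form becomes a multiple of $Q_{5/2}$. Then
$\eta_M/\eta_0\to\phi_0^M/\beta_0$, formed with $\alpha=5/2$. As
$M\to\infty$ this tends to
$1/\beta_0=\Gamma(4)\Gamma(3)/\Gamma(7/2)^2=\Lambda$. At the same time
$\eta_0/\eta_\tau\to1$.

If $m_1/m_2\to\infty$, the part of $f_1(\vec c)$ which depends on $\vec u$
is $\sqrt{\mu_{21}}\,\vec u\cdot\nabla_wf_1(\vec w)+O(\mu_{21})$. The
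rescaled form tends to a multiple of $\av{|\nabla_wf_1(\vec w)|^2}$, which
is diagonal in the Hermite degree. Then $\eta_M/\eta_0\to1$ for every $M$,
while $\eta_0/\eta_\tau\to3/5$.

All the constants in~(\ref{eta0}) and~(\ref{KHbound}) are therefore
optimal in the class of mixtures with independent collision distances
$d_{ij}$.

\section{Conclusions}
For mixtures with a hard power-law kernel, the largest possible error of
the Sonine approximations to diffusion and thermal conduction has been
determined at every order. It is the error of the Lorentz gas. The order
needed for a prescribed accuracy can thus be chosen before the masses, the
composition or the number of species are known. For hard spheres, the
exact diffusion, conduction and viscosity coefficients exceed their first
approximations by factors of at most $32/(9\pi)\approx1.132$,
$832/(225\pi)\approx1.177$ and $256/(75\pi)\approx1.086$.

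The viscosity formula of Kumi\v{c}\'{a}k and de Hemptinne turns out to be
the first Sonine approximation with one coefficient, $5/3$, replaced by 1.
Its exact range of error is given by~(\ref{KHbound}).

These results concern the linearized Boltzmann equation, whose validity is
taken for granted. Optimality is not claimed for the viscosity bound
in~(\ref{main1}), nor for~(\ref{onsager}). Soft potentials and potentials
with an attractive part lie outside the hypothesis~(\ref{kernel}), from
which the sign property~(\ref{sign}) was derived.

\end{document}
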